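\documentclass{amsart}

\usepackage{enumerate,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\rc}{\mathrm{rc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Differential inclusions that force injectivity]{The Planar Differential Inclusions That Force Injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which cones of matrices force a planar quasiregular mapping with differential near the cone to be injective locally, in the whole plane, or in convex domains. For arbitrary sets of quasiconformal matrices we characterize local injectivity without twisting: the only obstruction is a loop in the rank-one convex hull that winds around the singular matrices. One consequence is a planar inverse function theorem stronger than Clarke's.
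\end{abstract}

\maketitle

\section{Introduction}

Suppose that the derivative of a holomorphic function $f$ omits a curve running from $0$ to $\infty$. Then $f$ is locally injective and $\log f'$ is single-valued; if $f$ is entire, it is linear. Conditions of this kind for quasiregular mappings were found by Iwaniec, Kovalev and Onninen~\cite{IKO}. They proved that a nonconstant quasiregular mapping with $\re f_z\ge0$ is a local homeomorphism, and a homeomorphism if it is entire, and that $\re f_z=0$ gives injectivity in convex domains. Kovalev and Onninen~\cite{KO} extended the first two results, in all dimensions, to mappings whose differential stays uniformly away from the matrices with a negative eigenvalue; see~\cite{KOR} for weaker assumptions on the distortion. These are sufficient conditions, known to be sharp within particular families of examples. Here we give conditions that are necessary and sufficient.

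We identify a real $2\times2$ matrix $X$ with the pair $(a,b)=(a_X,b_X)\in\C^2$ for which $Xv=av+b\bar v$. Thus $Df=(f_z,f_{\bar z})$, $\det X=|a|^2-|b|^2$ and $\|X\|=|a|+|b|$. A nonempty set $\cK$ of nonzero matrices is \emph{quasiconformal} if $|b|\le k|a|$ on $\cK$ for some $k<1$. A \emph{solution} of $Df\in\cK$ is a mapping $f\in W^{1,2}_{\rm loc}(\Omega,\C)$ of a domain $\Omega\subset\C$ that satisfies the inclusion almost everywhere. It is quasiregular and nonconstant. We are interested in criteria that survive small errors in the differential, so we work with the open sets
\[
\cK_\epsilon=\{Y\colon \|Y-X\|<\epsilon\|X\|\ \text{ for some } X\in\cK\}.
\]
Here $\epsilon\in(0,1)$ is always so small that $\cK_\epsilon$ is quasiconformal.

The rank-one convex hull $E^\rc$ of a compact set $E$ consists of the matrices $Y$ such that $g(Y)\le\max_Eg$ for every rank-one convex $g\colon\R^{2\times2}\to\R$. The hull of an open set is the union of the hulls of its compact subsets~\cite{MS}. A set of matrices with positive determinant \emph{winds} if it contains a closed curve along which $a_X$ has nonzero winding number about $0$; equivalently, a closed curve that is not contractible in $GL_+(2,\R)$.

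The \emph{twist} of a local homeomorphism $f$ along a closed curve $\gamma$ is the winding number about $0$ of $t\mapsto f(\gamma(t)+h)-f(\gamma(t))$, for small $h\ne0$. For an orientation-preserving local diffeomorphism it is the winding number of $f_z$ along $\gamma$. We call $f$ \emph{untwisted} if all its twists vanish. For holomorphic functions this says that $\log f'$ is single-valued.

\begin{theorem}\label{T1}
For a quasiconformal set $\cK$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item For some $\epsilon$ the hull $(\cK_\epsilon)^\rc$ does not wind.
\item There are a continuum $\Gamma\subset\widehat\C$ containing $0$ and $\infty$, a continuous function $\omega\colon\Gamma\setminus\{0,\infty\}\to\C$, and constants $\kappa<1$, $c>0$ such that
\begin{equation}\label{escape}
|b-\omega(\zeta)|\le\kappa|a-\zeta|\quad\text{and}\quad |a-\zeta|\ge c|\zeta|
\end{equation}
for all $(a,b)\in\cK\cup\{0\}$ and $\zeta\in\Gamma\setminus\{0,\infty\}$.
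\item For some $\epsilon$ every solution of $Df\in\cK_\epsilon$, in every domain, is an untwisted local homeomorphism.
\end{enumerate}
If they hold and $\epsilon$ is small, every solution of $Df\in\cK_\epsilon$ in $\C$ is a homeomorphism onto $\C$.
\end{theorem}

Condition (ii) is the quasiregular form of omitting a curve. It makes $\det(X-(\zeta,\omega(\zeta)))$ positive on $\cK_\epsilon$ for small $\epsilon$, hence on the polyconvex hull of $\cK_\epsilon$, and so keeps $a_X$ off $\Gamma$ on that hull. Therefore (i) does not change if the rank-one convex hull is replaced by the quasiconvex or the polyconvex hull.

Clarke's inverse function theorem~\cite{Cl} asks that the convex hull of the limiting differentials consist of invertible matrices. In the plane much less is needed; see Example~\ref{spiral}.

\begin{corollary}\label{ift}
Let $f$ be a planar Lipschitz mapping near $z_0$, and let $E$ be the set of all limits of $Df(z_j)$ with $z_j\to z_0$. If $\det>0$ on $E$ and $\arg a_X$ has a continuous branch on $E^\rc$, then $f$ is bi-Lipschitz in a neighborhood of $z_0$.
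\end{corollary}

The conditions in~\cite{IKO,KO} do not involve the size of $Df$. We say that a quasiconformal set $\cC$ is a \emph{closed cone} if $\cC\cup\{0\}$ is closed and invariant under multiplication by positive numbers. For such sets the twist can be ignored, and the condition of Kovalev and Onninen turns out to be the only one there is.

\begin{theorem}\label{T2}
For a closed cone $\cC$ exactly one of the following holds.
\begin{enumerate}[\rm(I)]
\item There is a matrix $N$ with $\det N>0$ such that $NX$ has no negative eigenvalue for any $X\in\cC$.
\item For every $\epsilon$ and every nonconstant holomorphic function $\Phi$ in a domain $G\subset\C$, there is a quasiconformal mapping $\chi\colon\C\to\C$ such that $f=\Phi\circ\chi$ is a solution of $Df\in\cC_\epsilon$ in $\chi^{-1}(G)$.
\end{enumerate}
Moreover, {\rm(I)} is equivalent to the conditions of Theorem~\ref{T1}.
\end{theorem}

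Taking $\Phi(z)=z^2$, we see that (I) is necessary and sufficient both for local injectivity and for injectivity of entire solutions. Examples~\ref{sectors} and~\ref{split} use this to compute sharp thresholds. Convex domains require more.

\begin{theorem}\label{T3}
For a closed cone $\cC$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item For some $\epsilon$ every solution of $Df\in\cC_\epsilon$ in a convex domain is injective.
\item For some $\epsilon$, for every component $H$ of $(\cC_\epsilon)^\rc$ and every $v\ne0$, the set $Hv=\{Xv\colon X\in H\}$ lies in an open half-plane bounded by a line through $0$.
\end{enumerate}
\end{theorem}

These results have two limitations. For sets that are not cones we do not characterize local injectivity alone, and the word ``untwisted'' cannot be dropped from Theorem~\ref{T1} (Example~\ref{rotations}). Also, Theorem~\ref{T2} is planar. In dimensions $n\ge3$ the cone of conformal matrices violates (I), although mappings of small distortion do not branch~\cite{MRV}.

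Several ideas below are borrowed. Deforming $f$ by a family of linear maps and following the local index is a device of Kirchheim and Sz\'ekelyhidi~\cite{KS} and of~\cite{KO}, and our proof of (ii)$\Rightarrow$(iii) in Theorem~\ref{T1} adapts the argument of~\cite{KO}. Sz\'ekelyhidi~\cite{Sz} and Faraco and Sz\'ekelyhidi~\cite{FS} studied when a rank-one convex hull is disconnected and how its pieces are separated by curves of matrices. Lemma~\ref{four} comes from~\cite{Sz}, and the separation argument in Section~\ref{sec4} follows~\cite{FS,KS}. Solutions are constructed by the convex integration of M\"uller and \v Sver\'ak~\cite{MS}. The main new steps are Lemmas~\ref{coherent} and~\ref{minimax}, which produce $\Gamma$ when the hull does not wind, and Lemma~\ref{graph}, which finds a nonlinear Beltrami equation inside every conical hull that does.

\section{Proof of Theorem \ref{T1}}

Fix $\epsilon$ and write $\cH=(\cK_\epsilon)^\rc$. This set is open. It is quasiconformal, because $-\det X$ and $\|X\|^2-K\det X$ are rank-one convex. It contains the hull of each of its finite subsets, and in particular the segment $[X,Y]$ whenever $X,Y\in\cH$ and $\det(X-Y)=0$.

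Let $\langle X,Y\rangle=\re(a_X\bar a_Y-b_X\bar b_Y)$, so that $\langle X,X\rangle=\det X$. Given matrices $X_i$ and a positive measure $\nu=\sum\nu_i\delta_{X_i}$, put
\[
d_{ij}=\det(X_i-X_j),\qquad q(\nu)=\sum_{i,j}\nu_i\nu_jd_{ij}.
\]
If $\nu$ is a probability measure with barycenter $P$, then for every matrix $Y$
\begin{equation}\label{var}
\tfrac12q(\nu)=\sum\nu_i\det(X_i-Y)-\det(P-Y).
\end{equation}
In particular,
\begin{equation}\label{pos}
q(\nu)\le0\ \text{ and }\ \det X_i>0\text{ for all }i\quad\Longrightarrow\quad\det P>0.
\end{equation}
We say that $X$ and $Y$ form an \emph{edge} if $\det(X-Y)<0$. Four matrices are \emph{linked} if they lie in a connected subset of their rank-one convex hull. The next lemma contains the cases we need of the criterion for $T_4$ configurations in~\cite{Sz}. We include a proof.

\begin{lemma}\label{four}
The matrices $X_1,\dots,X_4$ are linked in each of the following cases.
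\begin{enumerate}[\rm(a)]
\item $d_{14},d_{42},d_{23}<0$ and $d_{12},d_{13},d_{34}>0$.
\item There are $e=\pm1$ and positive numbers $c_i,\alpha,\beta$ with $\alpha+\beta<1$ and
\begin{equation}\label{normal}
\begin{gathered}
c_1c_3d_{13}=c_2c_4d_{24}=e,\\
c_1c_2d_{12}=c_3c_4d_{34}=-e\alpha,\qquad c_1c_4d_{14}=c_2c_3d_{23}=-e\beta.
\end{gathered}
\end{equation}
\end{enumerate}
\end{lemma}

Note that~\eqref{normal} can be solved for positive $c_i,\alpha,\beta$ whenever $d_{13},d_{24}$ have the sign $e$ and the other four $d_{ij}$ have the sign $-e$. Indeed, it amounts to a nonsingular linear system for the numbers $\log c_i$.

\begin{proof}
Indices are taken modulo $4$. We first find $s>1$ and $\lambda_j>0$ such that
\begin{equation}\label{PF}
s\,d_{j,j+1}\lambda_{j+1}+s^2d_{j,j+2}\lambda_{j+2}+s^3d_{j,j+3}\lambda_{j+3}=0,\qquad j=1,\dots,4.
\end{equation}
In case (a) the last coefficient has the sign opposite to the first two. Solving for $\lambda_{j+3}$ turns~\eqref{PF} into $\lambda=M(s)\lambda$, with $M(s)$ nonnegative and irreducible. At $s=1$ we have
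\[
M_{13}M_{31}M_{24}M_{42}=\prod_j|d_{j,j+1}/d_{j,j+3}|=1.
\]
Hence some $2\times2$ principal submatrix has spectral radius at least $1$, and $M(1)$ has spectral radius greater than $1$. Also $M(s)\to0$ as $s\to\infty$.

In case (b) we solve for $\lambda_{j+2}$ and take $\lambda_j/c_j$ as the unknowns. The resulting nonnegative irreducible matrix has row sums $\alpha+\beta<1$ at $s=1$, and its row sums tend to $\infty$ with $s$. In both cases the spectral radius equals $1$ for some $s>1$, and the Perron--Frobenius theorem gives $\lambda$.

Put $\nu^j=\sum_{m=0}^3s^m\lambda_{j+m}\delta_{X_{j+m}}$. Then $s\nu^{j+1}=\nu^j+(s^4-1)\lambda_j\delta_{X_j}$, and~\eqref{PF} says that $\int\det(X-X_j)\,d\nu^j(X)=0$. Thus $s^2q(\nu^{j+1})=q(\nu^j)$ for all $j$, which forces $q(\nu^j)=0$. By~\eqref{var} the barycenter $P_j$ of $\nu^j$ satisfies $\det(P_j-X_j)=0$. Moreover $P_{j+1}=t_jP_j+(1-t_j)X_j$ with $0<t_j<1$.

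If $g$ is rank-one convex and $g\le0$ at the four given matrices, then $g(P_{j+1})\le t_jg(P_j)$ for all $j$, whence $g(P_j)\le0$. So the segments $[P_j,X_j]$ lie in the hull, and their union is connected.
\end{proof}

A \emph{coherent argument} on $\cH$ is a continuous branch $\theta(X)$ of $\arg a_X$ such that $|\theta(X)-\theta(Y)|<\pi$ whenever $X,Y\in\cH$ form an edge.

\begin{lemma}\label{coherent}
If $\cH$ does not wind, it has a coherent argument.
\end{lemma}

\begin{proof}
If $X,Y\in\cH$ and $\det(X-Y)\le0$, then $\det>0$ on $[X,Y]$ by~\eqref{pos}. Let $\angle(X,Y)\in(-\pi,\pi)$ be the increment of $\arg a$ along this segment. A \emph{chain} is a finite sequence in $\cH$ whose consecutive members form edges. We claim that the sum of $\angle$ over every closed chain is zero.

Let $\theta_0$ be any continuous branch of $\arg a$ on $\cH$. If the ends of an edge lie in the same component of $\cH$, then
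\begin{equation}\label{same}
\theta_0(Y)-\theta_0(X)=\angle(X,Y).
\end{equation}
To see this, move $Y$ toward $X$ along a path in $\cH$, and stop the first time $\det(X-Y)=0$. During the motion the difference of the two sides of~\eqref{same} is a continuously varying multiple of $2\pi$. At the end it is zero, because then $[X,Y]\subset\cH$. So the claim holds for chains within one component.

Suppose that $X_1,\dots,X_m$ is a shortest closed chain with nonzero sum. After a small perturbation, $d_{ij}\ne0$ for $i\ne j$. If two nonconsecutive members formed an edge, it would split the chain into two shorter ones, one of them with nonzero sum. Hence $d_{ij}>0$ for nonconsecutive $i,j$. Clearly $m\ge3$.

If $m=3$, then $\det>0$ on the solid triangle by~\eqref{pos}, so the sum is zero. If $m\ge5$, any four consecutive members satisfy Lemma~\ref{four}(a) after relabeling, so the chain lies in one component.

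If $m=4$, we have~\eqref{normal} with $e=1$. When $\alpha+\beta<1$, the chain again lies in one component. When $\alpha+\beta\ge1$, the measure $\nu=\sum c_i\delta_{X_i}$ satisfies
\[
\int\det(X-X_j)\,d\nu(X)=(1-\alpha-\beta)/c_j\le0\qquad\text{for every }j.
\]
Then $q\le0$ for all positive combinations of $\nu$, $\delta_{X_j}$ and $\delta_{X_{j+1}}$. By~\eqref{pos} the quadrilateral $X_1X_2X_3X_4$ bounds a union of four triangles on which $\det>0$, and the sum is zero. Every case is contradictory, which proves the claim.

Now call two matrices equivalent if a chain joins them. In each class choose a base point and a value of $\arg a$ there, and define $\theta$ by adding up $\angle$ along chains. Given $X\in\cH$, the matrix $W=X+(0,\delta)$ with small $\delta>0$ lies in $\cH$ and forms an edge with every $Y$ near $X$. Therefore $\theta(Y)=\theta(W)+\angle(W,Y)$ is continuous at $X$.
\end{proof}

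We now set up a minimax problem of the kind used to prove Kirszbraun's theorem. Let $F$ be the set of nonzero matrices in the closure of $\cK_{\epsilon/2}$, so that $F\subset\cK_\epsilon$. For $\zeta\ne0$ define
\[
\phi(\zeta)=\min_{|w|\le|\zeta|}\ \max_{X\in F\cup\{0\}}\big(|w-b_X|^2-|\zeta-a_X|^2\big).
\]
Since $F$ is quasiconformal, only matrices with $\|X\|\le C|\zeta|$ compete for the maximum. The maximum is thus continuous in $(\zeta,w)$, and it is strictly convex in $w$. Hence the minimizer $w(\zeta)$ is unique, and both $w$ and $\phi$ are continuous. Let $Z$ be the open set $\{\zeta\ne0\colon\phi(\zeta)>0\}$.

\begin{lemma}\label{minimax}
Let $\theta$ be a coherent argument on $\cH$. Then $Z$ carries a continuous branch $\Theta$ of $\arg\zeta$. It can be chosen so that $a_X\in Z$ and $\Theta(a_X)=\theta(X)$ for all $X\in\cK$.
\end{lemma}

\begin{proof}
Fix $\zeta\in Z$, and put $w=w(\zeta)$, $B=(\zeta,w)$ and
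\[
\mathcal P=\{X\colon\det X>0,\ \langle X,B\rangle>0\}.
\]
Because $|w|\le|\zeta|$, the quotient $\zeta/a_X$ is never a negative number on $\mathcal P$. Hence
\[
\Theta_B(X)=\theta(X)+\Arg(\zeta/a_X)
\]
is continuous on $\cH\cap\mathcal P$. Its values are arguments of $\zeta$, so it is locally constant. We record two further properties, for matrices in $\cH\cap\mathcal P$.

\smallskip
(A) \emph{If $\det(X-Y)\le0$, then $\Theta_B(X)=\Theta_B(Y)$.}

If the determinant vanishes, then $[X,Y]\subset\cH\cap\mathcal P$. If it is negative, then $[X,Y]\subset\mathcal P$. In that case each term of $\Theta_B$ changes by less than $\pi$ from $X$ to $Y$, while the total change is a multiple of $2\pi$.

\smallskip
(B) \emph{Suppose that $X_1,X_3$ and $X_2,X_4$ form edges. Suppose also that the ratio $\nu_2\nu_4/(\nu_1\nu_3)$ takes every positive value on the measures $\nu=\sum\nu_i\delta_{X_i}$ with $q(\nu)<0$. Then $\Theta_B$ has the same value at all four matrices.}

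If not, the other four $d_{ij}$ are positive by (A), and we have~\eqref{normal} with $e=-1$. Write $\nu_i=c_i\lambda_i$ and choose $\nu$ with $q(\nu)<0$ and $\lambda_1\lambda_3=\lambda_2\lambda_4=p>0$. Then
\[
0>\tfrac12q(\nu)=-2p+\alpha(\lambda_1\lambda_2+\lambda_3\lambda_4)+\beta(\lambda_1\lambda_4+\lambda_2\lambda_3)\ge2p(\alpha+\beta-1).
\]
By Lemma~\ref{four}(b) the matrices lie in a connected subset of their hull. That hull is contained in $\cH$ and in their convex hull, hence in $\cH\cap\mathcal P$. This contradiction proves (B).

\smallskip
\emph{Definition of $\Theta(\zeta)$.} Let $A$ be the compact set of $X\in F$ at which the maximum is attained, that is, $\det(X-B)=-\phi(\zeta)$. For such $X$ we have $2\langle X,B\rangle>\det X+\det B>0$, so $A\subset\cH\cap\mathcal P$. Let $A^*=A\cup\{0\}$ if $|w|=|\zeta|$, and $A^*=A$ otherwise. Call a finitely supported probability measure on $A^*$ \emph{admissible} if the mean of $b_X$ equals $w$.

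The point $w$ lies in the convex hull of $\{b_X\colon X\in A^*\}$. Otherwise a small move of $w$ toward that convex hull would respect the constraint and decrease the maximum. By Carath\'eodory's theorem there is an admissible measure with at most three atoms.

Every admissible $\nu$ gives positive mass to $A$, and its barycenter $P$ satisfies $\det(P-B)=|a_P-\zeta|^2\ge0$. So~\eqref{var} with $Y=B$ gives $q(\nu)<0$, and two atoms of $\nu$ form an edge. Neither of them is $0$. If $\nu$ has at most three atoms, any two such edges share an end. By (A), $\Theta_B$ then has a single value on all these edges, which we call the \emph{value} of $\nu$.

We claim that any two admissible measures with at most three atoms have the same value. Consider the polytope of all admissible measures carried by the union of their supports. It is defined by nonnegativity and three linear equations. Thus its vertices have at most three atoms, and two adjacent vertices have at most four atoms together. Each of our two measures has the same value as any vertex whose support lies in its own. Since the graph of a polytope is connected, it suffices to compare adjacent vertices $\nu^0$ and $\nu^1$.

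If their values differ, they have disjoint edges $X_1,X_3$ and $X_2,X_4$ respectively, and these four matrices are all the atoms involved. We have $\nu_2\nu_4=0$ for $\nu^0$ and $\nu_1\nu_3=0$ for $\nu^1$. Along the segment from $\nu^0$ to $\nu^1$ the ratio in (B) runs from $0$ to $\infty$, while $q<0$. So the values agree after all. We define $\Theta(\zeta)$ to be the common value.

\smallskip
\emph{Continuity.} Let $\zeta_j\to\zeta\in Z$, and take admissible measures $\nu^j$ for $\zeta_j$ with at most three atoms. Along a subsequence their atoms and weights converge. By the continuity of $w$ and $\phi$, the limit is admissible for $\zeta$. Let $X,Y$ be atoms of the limit that form an edge. For large $j$ the corresponding atoms $X^j,Y^j$ of $\nu^j$ form an edge, so
\[
\Theta(\zeta_j)=\theta(X^j)+\Arg(\zeta_j/a_{X^j})\longrightarrow\Theta_B(X)=\Theta(\zeta).
\]

\smallskip
\emph{The last assertion.} Let $X\in\cK$ and $\zeta=a_X$. Since $F$ contains $X+(0,u)$ for all small $u$, we have $\phi(\zeta)>0$. Also $X\in\mathcal P$ and $\Theta_B(X)=\theta(X)$. Let $\nu$ be admissible, with at most three atoms, with barycenter $P$, and with an edge $X_1,X_3$. The matrix $P-B$ has $b=0$ and the matrix $X-B$ has $a=0$, so $\langle P-B,X-B\rangle=0$. Therefore
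\[
\int\det(Y-X)\,d\nu(Y)=\int\det(Y-B)\,d\nu(Y)+\det(X-B)<0.
\]
Thus $X$ forms an edge with an atom of $\nu$. If this atom is $X_1$ or $X_3$, use (A). Otherwise it is a third atom $X_2$, and we use (B) with $X_4=X$ and the measures $(1-t)\nu+t\delta_X$, $0<t<1$. In both cases $\Theta(\zeta)=\Theta_B(X)=\theta(X)$.
\end{proof}

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)}]
By the last two lemmas no closed curve in $Z$ winds around $0$. Hence $0$ and $\infty$ lie in the same component $\Gamma$ of the compact set $\widehat\C\setminus Z$.

Let $\zeta\ne0$ be a point of $\C\setminus Z$ and let $X=(a,b)\in\cK$. The set $F$ contains $(a,b+u)$ whenever $|u|\le\frac\epsilon2\|X\|$, so $\phi(\zeta)\le0$ gives
\[
|w(\zeta)-b|+\tfrac\epsilon2\|X\|\le|\zeta-a|.
\]
Put $\kappa=1-\epsilon/4$ and $\omega=\kappa w$. Then
\[
|\omega(\zeta)-b|\le\kappa|w(\zeta)-b|+\tfrac\epsilon4|b|\le\kappa|\zeta-a|,\qquad|\zeta|\le(1+2/\epsilon)|\zeta-a|.
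\]
Both final inequalities also hold for $X=0$. So~\eqref{escape} holds at every nonzero point of $\C\setminus Z$, and in particular on $\Gamma\setminus\{0,\infty\}$.
\end{proof}

For the next implication we recall four facts about planar quasiregular mappings.

\begin{enumerate}[(F1)]
\item A nonconstant locally uniform limit of locally injective, or injective, $K$-quasiregular mappings is locally injective, or injective, respectively \cite[Theorem~1.6]{IKO}.
\item A locally injective quasiregular mapping of $\C$ whose Jacobian is bounded below by a positive constant is injective \cite[Proposition~4.1]{IKO}.
\item If the Jacobian of a quasiregular mapping $g$ is bounded below by a positive constant, then $\liminf_{z\to z_0}|g(z)-g(z_0)|/|z-z_0|>0$ at every point $z_0$.
\item If $g$ is a quasiregular local homeomorphism and $E$ is a compact subset of its domain, there is $r>0$ with the following property. Every quasiregular mapping that is sufficiently close to $g$, uniformly in a fixed neighborhood of $E$, is injective in all disks of radius $r$ centered in $E$. Consequently it has the same twist as $g$ along a given closed curve in $E$.
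\end{enumerate}

Fact (F3) is from~\cite{KO}. In the plane it can be seen as follows. Near $z_0$ we have $g-g(z_0)=\chi^m$ with $\chi$ quasiconformal. So the maximum $M_r$ of $|g-g(z_0)|$ on the circle $|z-z_0|=r$ is comparable to the minimum, and $m\pi M_r^2\ge\int_{|z-z_0|<r}J_g$. For (F4), choose $r$ so that $g$ is injective on the closed disks of radius $2r$ centered in $E$. In such a disk a nearby mapping has degree one over every value that it takes in the concentric disk of radius $r$, and all its local indices are positive.

\begin{proof}[Proof of {\rm(ii)$\Rightarrow$(iii)} and of the last statement]
By~\eqref{escape} we have $|a|\le(1+1/c)|a-\zeta|$. Hence~\eqref{escape} holds, with other constants, on $\cK_\epsilon$ for small $\epsilon$. Let $f$ solve $Df\in\cK_\epsilon$ in $\Omega$, and set
\[
g_\zeta(z)=f(z)-\zeta z-\omega(\zeta)\bar z,\qquad\zeta\in\Gamma\setminus\{0,\infty\}.
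\]
These mappings are quasiregular with uniformly bounded distortion, and the Jacobian of $g_\zeta$ is at least $(1-\kappa^2)c^2|\zeta|^2$.

Fix $z_0\in\Omega$. By (F3) and Rouch\'e's theorem on small circles about $z_0$, the local index of $g_\zeta$ at $z_0$ is a locally constant function of $\zeta$. As $\zeta\to\infty$, the mappings $g_\zeta/|\zeta|$ approach a compact family of orientation-preserving linear isomorphisms. By (F4) the index is $1$ for large $\zeta$.

For $r>0$ let $\Gamma_r$ be the component of $\infty$ in $\Gamma\cap\{|\zeta|\ge r\}$. It contains a point $\zeta_r$ with $|\zeta_r|=r$. The points of $\Gamma_r$ where the index is $1$, together with $\infty$, form an open and closed subset of $\Gamma_r$. Since $z_0$ was arbitrary,
\begin{equation}\label{all}
g_\zeta\text{ is a local homeomorphism for every }\zeta\in\Gamma_r\setminus\{\infty\}.
\end{equation}
By (F4) the twist of $g_\zeta$ along a fixed closed curve is locally constant on $\Gamma_r\setminus\{\infty\}$ and vanishes for large $\zeta$. So it vanishes throughout.

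Since $g_{\zeta_r}\to f$ as $r\to0$, facts (F1) and (F4) show that $f$ is an untwisted local homeomorphism. If $\Omega=\C$, each $g_{\zeta_r}$ is injective by (F2). Then $f$ is a quasiconformal mapping of $\C$, and is therefore onto.
\end{proof}

To construct solutions we use the following form of \cite[Theorem~3.1]{MS}. Let $\mathcal O$ be an open set of matrices, and let $u$ be a piecewise affine Lipschitz mapping of a bounded domain, with differential in a compact subset of $\mathcal O^\rc$. Countably many pieces are allowed. Then there is a Lipschitz mapping with the boundary values of $u$ whose differential lies in $\mathcal O$ almost everywhere.

\begin{lemma}\label{realize}
Let $f$ be quasiregular in $\Omega$. Suppose that $f$ is of class $C^1$, with $Df\in\cH$, in an open subset $\Omega_0$ of full measure. For every $\eta>0$ there is a quasiconformal mapping $\sigma\colon\C\to\C$ such that $\sigma(z)=z$ outside $\Omega_0$, $|\sigma(z)-z|\le\eta$ everywhere, and $D(f\circ\sigma)\in\cK_\epsilon$ almost everywhere in $\Omega$.
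\end{lemma}

\begin{proof}
Tile $\Omega_0$ by closed dyadic squares $Q$ of diameter less than $\eta$ on which $f$ is injective. Triangulate the interior of each $Q$ with angles bounded below by an absolute constant and with mesh tending to $0$ at $\partial Q$. The squares can be taken so small that the affine interpolant of $f$ on $Q$ has its differential in a closed ball contained in $\cH$. The theorem just quoted gives a Lipschitz mapping $g_Q$ with $g_Q=f$ on $\partial Q$ and $Dg_Q\in\cK_\epsilon$ almost everywhere.

The mapping $g_Q$ is open and has positive local indices. Its degree is $1$ inside $f(Q)$ and $0$ outside, so it is a homeomorphism of $Q$ onto $f(Q)$. Put $\sigma=f^{-1}\circ g_Q$ on each $Q$, and $\sigma(z)=z$ elsewhere. If this change of the identity is made on finitely many squares only, the result is quasiconformal, with distortion bounded in terms of $\cH$. The mapping $\sigma$ is a nonconstant limit of such mappings, hence quasiconformal.
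\end{proof}

\begin{proof}[Proof of {\rm(iii)$\Rightarrow$(i)}]
Suppose that $\cH$ winds. We construct a solution of $Df\in\cK_\epsilon$ with nonzero twist. Take a smooth loop $Y\colon[0,1]\to\cH$ with nonzero winding number that equals a constant $X_0$ near both endpoints. Fix a smooth function $\varphi$ with compact support in $(1,2\pi)$ and $\int\varphi(t)e^{-it}\,dt\ne0$. For small $\delta>0$ and $u\in\C$ define
\[
X(t)=Y(t/\delta)\quad(0\le t\le\delta),\qquad X(t)=X_0+(0,u\varphi(t))\quad(\delta\le t\le2\pi).
\]
Then $\int_0^{2\pi}X(t)(ie^{it})\,dt=O(\delta)-iu\int\varphi(t)e^{-it}\,dt$, where the first term does not depend on $u$. So the integral vanishes for some $u=O(\delta)$. For small $\delta$ the loop $X$ lies in $\cH$ and has the winding number of $Y$. The formula
\[
f(re^{it})=\int_0^tX(s)(ie^{is})\,ds+(r-1)X(t)e^{it}
\]
defines a smooth mapping near the unit circle, with $Df(e^{it})=X(t)$. In a thin annulus $Df\in\cH$, and $f$ has nonzero twist along the circle. By Lemma~\ref{realize} and (F4), $f\circ\sigma$ is a solution with the same twist when $\eta$ is small.
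\end{proof}

\begin{proof}[Proof of Corollary~\ref{ift}]
The set $E$ is compact and quasiconformal, and the branch of $\arg a_X$ extends continuously to a neighborhood of $E^\rc$. Rank-one convex functions are continuous, so the compact sets $(\overline{E_\epsilon})^\rc$ decrease to $E^\rc$ as $\epsilon\to0$. Hence $E$ satisfies condition (i) of Theorem~\ref{T1}. For every $\epsilon$ we have $Df\in E_\epsilon$ almost everywhere near $z_0$. Therefore $f$ is quasiconformal near $z_0$, and its inverse has bounded differential.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec3}

If (I) holds, then $\det(X+tN^{-1})>0$ for $X\in\cC\cup\{0\}$ and $t\ge0$, unless $X$ and $t$ both vanish. By homogeneity and compactness this determinant is at least a constant multiple of $(\|X\|+t)^2$. This gives condition (ii) of Theorem~\ref{T1}, with $(\zeta,\omega(\zeta))=-tN^{-1}$. Conversely, if (ii) holds, then any one of the matrices $B=(\zeta,\omega(\zeta))$ satisfies $\det(sX-B)>0$ for all $X\in\cC$ and $s\ge0$. So (I) holds with $N=-B^{-1}$.

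It follows that (I) excludes (II). It also follows that if (I) fails, then for every $\epsilon$ the open cone $\cH=(\cC_\epsilon)^\rc$ winds. We must deduce (II) from this.

A \emph{lift} of a matrix $X=(a,b)$ with $\det X>0$ is $X$ together with a choice $\vartheta$ of $\arg a$. We denote lifts by the same letters as matrices, and write $X+2\pi$ for the lift with $\vartheta+2\pi$ in place of $\vartheta$. To a lift we attach the periodic function
\[
\rho_X(\tau)=\vartheta+\Arg\big(1+(b/a)e^{-2i\tau}\big).
\]
It has mean $\vartheta$, and $\tau+\rho_X(\tau)$ is an argument of $Xe^{i\tau}$. We write $X\le Y$ if $\rho_X\le\rho_Y$ everywhere, and $X<Y$ if $\rho_X<\rho_Y$ everywhere. Two lifts \emph{meet} if $\rho_X(\tau)=\rho_Y(\tau)$ for some $\tau$.

Suppose that lifts $X,Y$ of matrices in $\cH$ meet at $\tau$. Then $Xe^{i\tau}=sYe^{i\tau}$ for some $s>0$, so $[X,sY]\subset\cH$. Since $\cH$ is a cone, $[X,Y]\subset\cH$. Along the lifted segment starting at $X$ the value $\rho(\tau)$ stays constant. Hence this segment ends at the lift $Y$, and any two of its points meet. For every other $\tau'$ the value $\rho(\tau')$ varies monotonically along it, because the image of $e^{i\tau'}$ moves on a straight line.

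\begin{lemma}\label{graph}
If the cone $\cH$ winds, there is a function $\cF\colon\C\to\C$, positively homogeneous of degree one and with Lipschitz constant $\kappa<1$, such that $(a,\cF(a))\in\cH$ for all $a\ne0$.
\end{lemma}

\begin{proof}
We work in the space $\widetilde\cH$ of lifts of matrices in $\cH$. Call $A_0,\dots,A_m$ a \emph{walk} of length $m$ if consecutive members meet. If $W=X+(0,\delta)$ with small $\delta>0$ and the same $\vartheta$, then $\rho_W-\rho_X$ changes sign. So $W$ meets all lifts near $X$. It follows that any two points in a component of $\widetilde\cH$ are joined by a walk.

Since $\cH$ winds, some lift $P_0$ is joined by a path to $P_0+2\pi l$ with an integer $l\ge1$. Along this path $\min(\rho-\rho_{P_0}-2\pi)$ passes from $-2\pi$ to a nonnegative value. So some point of the path meets $P_0+2\pi$. Thus a walk joins $P_0$ to $P_0+2\pi$.

We claim that whenever $P\le Q$ are joined by a walk $P=A_0,\dots,A_m=Q$, they are joined by a path in $\widetilde\cH$ that is nondecreasing in the order $\le$. We use induction on $m$. If $P$ meets $Q$, take the segment $[P,Q]$; this covers $m\le1$. Otherwise $P<Q$. Let $j$ be the largest index for which $P<A_j$ fails, so that $1\le j<m$. The segment $[A_j,A_{j+1}]$ contains a point $R$ with $\min(\rho_R-\rho_P)=0$. Then $[P,R]$ is a nondecreasing path.

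If $R\le Q$, continue by applying the induction hypothesis to the shorter walk $R,A_{j+1},\dots,A_m$. If not, $[P,R]$ contains a point $R'$ with $\min(\rho_Q-\rho_{R'})=0$, and we take $[P,R']$ followed by $[R',Q]$. This proves the claim.

We obtain a nondecreasing path from $P_0$ to $P_0+2\pi$. It projects to a closed curve in $\cH$. Let $\mathcal E$ be the cone over this curve. The translates of the path by multiples of $2\pi$ join up to one nondecreasing path, so any two lifts of matrices in $\mathcal E$ are comparable.

It follows that $\det(X-Y)\ge0$ for $X,Y\in\mathcal E$. Indeed, otherwise the quadratic polynomial $\det(X-tY)$ has two distinct positive roots, and these are the eigenvalues of $Y^{-1}X$. Let $e^{i\tau}$ be an eigenvector and choose lifts that meet at $\tau$. The oriented angle from $v$ to $Y^{-1}Xv$ changes sign as $v$ passes through $e^{i\tau}$. Hence so does $\rho_X-\rho_Y$, a contradiction.

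Thus $|b_X-b_Y|\le|a_X-a_Y|$ on $\mathcal E\cup\{0\}$, and $a_X$ takes every value on this set. So $\mathcal E\cup\{0\}$ is the graph of a positively homogeneous $1$-Lipschitz function $\cF_0$. Since the curve is a compact subset of the open cone $\cH$, we may take $\cF=\kappa\cF_0$ with $\kappa<1$ close to $1$.
\end{proof}

Now let $\Phi$ be as in (II). Define
\[
\mathcal G(u,\xi)=-\cF\big(\Phi'(u)\bar\xi\,\big)/\Phi'(u)\quad\text{if }u\in G\text{ and }\Phi'(u)\ne0,
\]
and $\mathcal G(u,\xi)=0$ for all other $u$. This function is measurable in $u$, is $\kappa$-Lipschitz in $\xi$, and vanishes for $\xi=0$. Under these conditions the nonlinear Beltrami equation $\psi_{\bar u}=\mathcal G(u,\psi_u)$ has a quasiconformal solution $\psi\colon\C\to\C$ \cite[Theorem~8.2.1]{AIM}.

Let $f=\Phi\circ\psi^{-1}$ in $\Omega=\psi(G)$. At $z=\psi(u)$ we have $f_z=\Phi'\overline{\psi_u}/J_\psi$ and $f_{\bar z}=-\Phi'\psi_{\bar u}/J_\psi$. By the homogeneity of $\cF$,
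\[
f_{\bar z}=\cF(f_z)\qquad\text{almost everywhere in }\Omega.
\]
The difference quotients of $f$ therefore satisfy $|g_{\bar z}|\le\kappa|g_z|$, and they are locally bounded in $L^2$. By the Caccioppoli and H\"older estimates for quasiregular mappings they are locally equicontinuous, so $f\in C^1(\Omega)$. The open set $\Omega_0=\{Df\ne0\}$ has full measure in $\Omega$, and $Df\in\cH$ there. Lemma~\ref{realize} now gives (II) with $\chi=\psi^{-1}\circ\sigma$.\qed

\section{Proof of Theorem \ref{T3}}\label{sec4}

Suppose that (ii) fails. For any $\epsilon$ there are then a component $H$ of $(\cC_\epsilon)^\rc$ and $v\ne0$ such that the connected open cone $Hv$ has aperture greater than $\pi$. Choose a smooth path $X\colon\R\to H$ such that the vectors $X(t)v$, $0\le t\le1$, span $\C$ with nonnegative coefficients. The integrals $\int_0^1\lambda(t)X(t)v\,dt$, with $\lambda$ smooth and positive, form a dense convex subset of $\C$, hence all of $\C$. So we may assume that $\int_0^1X(t)v\,dt=0$. The mapping
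\[
f(tv+siv)=\int_0^tX(t')v\,dt'+sX(t)(iv)
\]
satisfies $f(0)=f(v)$. It has $Df\in H$ in a thin open rectangle containing $[0,v]$. Lemma~\ref{realize} turns it into a noninjective solution in the same rectangle. Thus (i) fails.

Conversely, let (ii) hold for $\epsilon$. Put $\cH=(\cC_\epsilon)^\rc$ and $\cK=\cC_{\epsilon/4}$, so that $\cK_{\epsilon/2}\subset\cC_\epsilon$. Let $f$ solve $Df\in\cK$ in a convex domain $\Omega$. Along a loop in $\cH$ the points $Xv$ and $a_X$ have the same winding number. So $\cH$ does not wind, and it has a coherent argument $\theta$.

We first show that $Df$ lies almost everywhere in a single component of $\cH$. Suppose that $f$ has differentials $X_1,X_2\in\cK$ at two points, that $X_1$ lies in a component $H_1$, and that $X_2\notin H_1$. If $X,Y\in\cH$ form an edge, then $\det(X-sY)=0$ for some $s>0$, so $X$ and $Y$ are in the same component. Hence adding $2\pi$ to $\theta$ on $H_1$ gives another coherent argument.

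Apply Lemma~\ref{minimax} to both arguments, with $\epsilon/2$ in place of $\epsilon$. The two branches $\Theta$ differ by a locally constant function on $Z$, equal to $2\pi$ at $a_{X_1}$ and to $0$ at $a_{X_2}$. Since $Z$ is a cone, there are two rays outside $Z$ that separate $a_{X_1}$ from $a_{X_2}$. By the proof of (i)$\Rightarrow$(ii) in Theorem~\ref{T1} and homogeneity, they give matrices $B_1,B_2$ such that~\eqref{escape} holds with $(\zeta,\omega(\zeta))=tB_j$ for all $t>0$. By~\eqref{all} and Theorem~\ref{T1}, the mappings $f-tB_j$ with $t\ge0$ are local homeomorphisms.

Since $\det(X_i-tB_j)>0$ for all $t>0$, no lift of $B_j$ meets a lift of $X_i$. Such lifts are therefore ordered in the same way as the means of their functions $\rho$. With suitable lifts and numbering,
\[
B_1<X_1<B_2<X_2<B_1+2\pi.
\]
For each $v\ne0$ the rays through $B_1v$ and $B_2v$ thus divide the plane into two open sectors $S_1(v)\ni X_1v$ and $S_2(v)\ni X_2v$, which depend continuously on $v$.

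The mappings $(f-tB_j)/(1+t)$, $0\le t\le\infty$, form a compact family of quasiregular local homeomorphisms. By (F4), for every disk $\Delta\Subset\Omega$ there is $r>0$ such that $f(z+v)-f(z)\ne tB_jv$ whenever $z\in\Delta$, $0<|v|<r$ and $t\ge0$. By connectedness, $f(z+v)-f(z)$ lies in $S_i(v)$ for one and the same $i$, and $i$ does not depend on $\Delta$. Then $Df(z)v\in\overline{S_i(v)}$ at every point of differentiability. This is impossible for one of $X_1,X_2$.

Hence $Df\in H$ almost everywhere, for one component $H$. Let $z$ and $z+v$ be distinct points of $\Omega$, and let $\ell$ be a real linear functional of norm one that is positive on $Hv$. For $X\in\cK\cap H$ the ball of radius $\frac\epsilon2\|X\|$ about $X$ lies in $H$, so $\ell(Xv)\ge\frac\epsilon2|Xv|$. Integrating along almost every segment parallel to $v$, and using the continuity of $f$, we get
\[
\ell\big(f(z+v)-f(z)\big)\ge\tfrac\epsilon2\,|f(z+tv)-f(z)|,\qquad0\le t\le1.
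\]
A nonconstant quasiregular mapping is not constant on any segment. Therefore $f(z+v)\ne f(z)$.\qed

\section{Examples}

\begin{example}\label{spiral}
Let $\Gamma$ be any continuum joining $0$ to $\infty$, and let $0\le k<k'<1$. If $f$ is nonconstant and
\[
|f_{\bar z}|\le k|f_z|,\qquad\dist(f_z,\Gamma)\ge k'|f_z|\qquad\text{almost everywhere},
\]
then $f$ is a local homeomorphism, and a homeomorphism if it is entire.
\end{example}

\begin{proof}
Condition~\eqref{escape} holds with $\omega=0$ and $\kappa=k/k'$.
\end{proof}

When $\Gamma$ is the negative axis we recover \cite[Corollary~2]{KO}. When $\Gamma$ is the closure of the spiral $\{e^{(1+i)t}\colon t\in\R\}$ and $k'$ is small, the permitted differentials include the arc $E=\{(-e^{(1+i)t},0)\colon0\le t\le2\pi\}$. Corollary~\ref{ift} applies to this arc. But $E$ contains a positive multiple of every rotation. So Clarke's theorem does not apply, and neither does the theorem of~\cite{KO} after any linear change of variables.

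\begin{example}\label{sectors}
Let $S$ be a nonempty closed subset of the unit circle, and let $\cC=\{(a,b)\colon a/|a|\in S,\ |b|\le k|a|\}$. Then (I) holds if and only if the complement of $S$ contains an arc longer than $2\arcsin k$.
\end{example}

\begin{proof}
For $X\in\cC$ the quotients $Xv/v$ lie in the closed disk with center $a$ and radius $k|a|$. If there is such an arc, all these disks miss some ray. A rotation $N$ that takes this ray to the negative axis gives (I). Otherwise the disks meet every ray. Then for any $N$ and any $v\ne0$ some $X\in\cC$ takes $v$ to a negative multiple of $N^{-1}v$.
\end{proof}

The first and third theorems of~\cite{IKO} correspond to a semicircle $S$. The second corresponds to $S=\{i,-i\}$. In that case $|\re a|^2\le\delta\det X$ and $|b|\le k'|a|$ on $(\cC_\epsilon)^\rc$, where $\delta\to0$ and $k'\to k$ as $\epsilon\to0$. So for small $\epsilon$ we have $|\im a|>|b|$ on the hull, and $\im(\bar v\,Xv)$ has constant sign on each component. Theorem~\ref{T3} then gives injectivity in convex domains.

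\begin{example}\label{split}
Let $\cC$ consist of the diagonal and the antidiagonal matrices with $0<\|X\|^2\le K\det X$. Then (I) holds if $K<3+2\sqrt2$, and (II) holds if $K\ge3+2\sqrt2$.
\end{example}

\begin{proof}
Here $a$ and $b$ are both real or both purely imaginary, and $|b|\le k|a|$ with $k=(K-1)/(K+1)$. The stated threshold is $k=1/\sqrt2$. For $N=(n,m)$ with $\det N>0$, the matrix $NX$ has a negative eigenvalue exactly when
\[
\tfrac12\tr(NX)=\re(na+m\bar b)\le-\sqrt{\det N\det X}.
\]
If $k<1/\sqrt2$, this never happens for $N=(e^{i\pi/4},0)$. If $k\ge1/\sqrt2$, choose $a\in\{\pm1,\pm i\}$ with $\re(na)\le-|n|/\sqrt2$, and $b=\pm ka$ with $\re(m\bar b)\le0$. Then the inequality holds.
\end{proof}

This cone has four convex components, with no rank-one connections between them. So for $K\ge3+2\sqrt2$ the loop in the hull cannot be produced by finitely many laminations, and the configurations of Lemma~\ref{four} are needed. That bi-Lipschitz mappings can mix diagonal and antidiagonal differentials was shown by Kleiner, M\"uller, Sz\'ekelyhidi and Xie~\cite{KMSX}.

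\begin{example}\label{rotations}
The set $\cK=SO(2)$ winds, but for small $\epsilon$ all solutions of $Df\in\cK_\epsilon$ are local homeomorphisms.
\end{example}

\begin{proof}
For small $\epsilon$ a solution is $K$-quasiregular with $K<2$, and its Jacobian is bounded below. At a branch point $f-f(z_0)=\chi^m$ with $m\ge2$ and $\chi$ $K$-quasiconformal. Hence $|f(z)-f(z_0)|=O(|z-z_0|^{2/K})$, contrary to (F3).
\end{proof}

\end{document}
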